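\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Clock and Poisson statistics for random polymers]{Clock and Poisson statistics for random polymer models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop and Nakano showed that the unfolded eigenvalues of a random polymer model converge to a uniform clock process at a critical energy. Under a two-sided H\"older hypothesis on the integrated density of states, they also obtained a Poisson limit at the energies where Furstenberg's theorem applies. We give a short proof of both statements, without the H\"older hypothesis. The Poisson limit comes from one observation: with high probability, the number of eigenvalues of a long box in a short energy interval does not depend on the boundary conditions, however the two lengths are related. Decoupling and asymptotic Wegner and Minami estimates each follow in a few lines. We use neither localization estimates nor the harmonic coordinates and exit-time analysis of Han's recent proof for the Anderson model. We also find the exact arithmetic condition under which the clock process is uniform.
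\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Local eigenvalue statistics (LES) are expected to distinguish localized states from extended ones. Localized states should produce independent eigenvalues, and extended states should produce repulsion. Random polymer models display both behaviors in a single one-dimensional operator. They are dynamically localized away from finitely many energies \cite{dBG,DSS}, yet they can have critical energies, where the Lyapunov exponent vanishes and which cause wave packets to spread \cite{JSS}.

Hislop and Nakano \cite{HN} found the corresponding dichotomy for the LES: a clock process at critical energies and a Poisson process in the localized regime. Their Poisson theorem needs an assumption on the integrated density of states for which they know no example. Han \cite{Han} has since removed that assumption for potentials that are independent from site to site. This article proves both halves of the dichotomy, for general polymers, by a simpler argument. Apart from textbook facts, the only outside input is the Furstenberg--Le Page theorem on random matrix products, applied at one energy.

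\subsection{Random polymer models}\label{sec:model}

A \emph{string} is a finite sequence of pairs $(t,v)\in(0,\infty)\times\R$, one pair for each lattice site. Fix two strings, the \emph{polymers} $+$ and $-$, with lengths $L_\pm\ge1$, and probabilities $p_\pm\in(0,1)$ with $p_++p_-=1$. Placing independently chosen polymers end to end gives sequences $t(n),v(n)$ and the operator
\[
(H\psi)(n)=-t(n+1)\psi(n+1)-t(n)\psi(n-1)+v(n)\psi(n)
\]
on $\ell^2(\Z)$. The random dimer model is the case $L_\pm=2$, $t\equiv1$, with $v$ constant on each polymer. We write $\av{c_\pm}=p_+c_++p_-c_-$ and $\bar L=\av{L_\pm}$.

The sites $n\ge0$ carry the sequence $u\,\omega_1\omega_2\cdots$, where the $\omega_k$ are iid polymers and $u$ is a final segment of a polymer. If a polymer starts at the origin, $u$ is empty. In the stationary model of \cite{JSS}, $u$ is random and independent of the $\omega_k$. We fix $u$ arbitrarily, which covers both cases by conditioning. The \emph{nodes} are the sites
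\[
x_k=|u|+L_{\omega_1}+\dots+L_{\omega_k},\qquad k\ge0 .
\]
Two kinds of finite volume appear in \cite{HN}, and we treat both:
\[
\Lambda_L=[0,L)\quad\text{(\emph{site boxes})},\qquad
\Lambda_L=[0,x_{\fl{L/\bar L}})\quad\text{(\emph{polymer boxes})}.
\]
In either case $|\Lambda_L|/L\to1$ almost surely.

A \emph{word} $W$ is a finite sequence of polymers. Its \emph{weight} $p(W)$ is the product of their probabilities. Its \emph{size} is its number of sites when we work with site boxes, and its number of polymers when we work with polymer boxes. Thus the polymers themselves have sizes $s_\pm=L_\pm$ or $s_\pm=1$, respectively. The words of a given size have total weight at most $1$, because $\omega_1\omega_2\cdots$ can begin with at most one of them.

\subsection{Transfer matrices: critical and regular energies}

If $H\psi=E\psi$, the vector $(t(n)\psi(n),\psi(n-1))^{\mathsf T}$ is carried across a site with data $(t,v)$ by
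\begin{equation}\label{eq:T}
\frac1t\begin{pmatrix}v-E&-t^2\\1&0\end{pmatrix}\in SL(2,\R).
\end{equation}
Let $T^E_\pm$ be the ordered product of these matrices over the polymer $\pm$.

\begin{defn}
An energy $E$ is \emph{critical} if $T_+^E$ and $T_-^E$ commute, and each of them either has trace in $(-2,2)$ or belongs to $\{I,-I\}$. It is \emph{regular} if the group generated by $T_\pm^E$ is unbounded and strongly irreducible, that is, preserves no nonempty finite set of lines.
\end{defn}

A matrix with trace in $(-2,2)$ is conjugate in $SL(2,\R)$ to a nonscalar rotation, and only rotations commute with such a rotation. So at a critical energy $E_c$ there is $M\in SL(2,\R)$ such that both matrices $MT_\pm^{E_c}M^{-1}$ are rotations. We call their angles $\eta_\pm$.

\subsection{Main results on the local eigenvalue statistics}

We identify an interval $J$ of sites with the string that it carries. Let $H_J$ be the Dirichlet restriction of $H$ to $J$, and let $\cN_J(E)$ be the number of its eigenvalues in $(-\infty,E]$. The integrated density of states (IDS)
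\[
N(E)=\lim_{L\to\infty}L^{-1}\cN_{[0,L)}(E)
\]
exists almost surely, is nonrandom and continuous, and the support of $dN$ is the almost sure spectrum $\Sigma$; see \cite[Chapter 5]{Te}. The unfolded LES centered at $E_0$ is the point process
\[
\xi_L=\sum_{E\in\sigma(H_{\Lambda_L})}\delta_{L(N(E)-N(E_0))}.
\]
The \emph{uniform clock process} is $\sum_{j\in\Z}\delta_{j-\phi}$, with $\phi$ uniform on $[0,1)$. We call $E_0$ a \emph{bulk} energy if
\begin{equation}\label{eq:bulk}
N(E_0-\epsilon)<N(E_0)<N(E_0+\epsilon)\qquad\text{for all }\epsilon>0 .
\end{equation}
Equivalently, $E_0$ lies in $\Sigma$ and is not an endpoint of a component of $\R\setminus\Sigma$.

\begin{theorem}\label{thm:main}
For site boxes and for polymer boxes, the following limits hold in distribution as $L\to\infty$.
\begin{enumerate}
\item \textbf{Delocalization.} If $E_0$ is critical and $s_-\eta_+-s_+\eta_-\notin\pi\Q$, then $\xi_L$ converges to the uniform clock process.
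\item \textbf{Localization.} If $E_0$ is a regular bulk energy, then $\xi_L$ converges to the Poisson process on $\R$ with Lebesgue intensity.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This is \cite[Theorem 1.4]{HN}, whose hypotheses are spelled out in Theorems 2.1 and 3.3 of that paper. The statements compare as follows.

(1) At a critical energy, \cite{HN} assumes that $0<N(E_c)<1$ and that $|\av{e^{ik\eta_\pm}}|<1$ for all integers $k\neq0$. We show that the first condition is automatic. The second says that $\eta_+-\eta_-\notin\pi\Q$. It is our condition for polymer boxes, and also for site boxes when $L_+=L_-$. For site boxes with $L_+\ne L_-$ it is not sufficient (Example \ref{ex:clock}), and ours is the necessary and sufficient replacement. Theorem \ref{thm:clock} also contains the almost sure spacing result \cite[Theorem 1.5]{HN}.

(2) The Poisson theorem of \cite{HN} is stated for $E_0\in\Sigma\setminus\mathcal C$. There $\mathcal C$ denotes both the set of critical energies and the finite set outside of which all energies of $\Sigma$ are regular (\cite[Theorem 3.5]{HN}, quoting \cite{DSS}). Their proof uses the second meaning, and so do we. The two sets can differ. We claim nothing at an energy that is neither critical nor regular, and the Poisson limit can fail there (Example \ref{ex:chiral}).

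(3) It is also assumed in \cite{HN} that $N$ and $N^{-1}$ are H\"older continuous, at least near $E_0$, with exponents whose product exceeds $2/3$. This makes $N$ strictly increasing near $E_0$, and so implies \eqref{eq:bulk}. We need nothing beyond \eqref{eq:bulk}. Some such condition is unavoidable, since at either end of $\Sigma$ the process $\xi_L$ lives on a half-line.
\end{remark}

\subsection{Relation to earlier proofs}

Poisson statistics in the localized regime go back to Molchanov \cite{Mo} and Minami \cite{Mi}, and the unfolded version to Germinet and Klopp \cite{GK}. Minami's scheme cuts the box into independent pieces and controls the probability of one, and of several, eigenvalues in each. Hislop and Nakano implement it with a weak Wegner estimate, bootstrap multiscale analysis, a matching of localization centers, and a Minami estimate built on ideas of Klopp \cite{Kl} and Bourgain \cite{Bo}. We keep the scheme and replace all of these ingredients.

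The closest earlier work is \cite{Han}, which treats bounded iid potentials. Han follows the difference of the Pr\"ufer phases at two nearby energies, as Allez and Dumaz \cite{AD} and Kotani and Nakano \cite{KN} did for diffusions. At each energy near $E_0$ he builds a coordinate from a stationary measure, in which the phase has constant drift. He then proves mean exit-time and occupation-time bounds, computes a Laplace transform to obtain a uniform exponential law for the time of a full turn, and iterates that law. None of these steps occurs below. Three devices that we do use also appear in \cite{Han}: restarting the phases after a full turn, cutting the box into a fixed number of macroscopic blocks, and using an atomless terminal phase to remove the rounding in Sturm's theorem. The new point is to apply the last device at \emph{both} ends of the box (Proposition \ref{prop:key}). This makes the eigenvalue count asymptotically additive, and additivity determines its mean.

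The clock part uses the relative Pr\"ufer phase, as in \cite{KS,HN}. The expansion \eqref{eq:expand} and the formula for $N'(E_c)$ are due to Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS}. Where \cite{HN} quotes their large deviation theorem and their expansion of the IDS, we use one martingale decomposition of the type introduced by Gordin \cite{Go}.

\subsection{Outline}
Section \ref{sec:clock} proves part (1) of Theorem \ref{thm:main}. Section \ref{sec:poisson} proves part (2), and uses only Section \ref{sec:prufer} from the clock part. The appendix contains the two examples cited in Remark \ref{rem:compare}.

\subsection{Notation}
We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $x^+=\max(x,0)$. Positive constants $C,c$ depend only on the model and the reference energy.

\section{Delocalization: the clock process at a critical energy}\label{sec:clock}

\subsection{The main result at critical energies}

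Let $E_c$ be critical. Label the eigenvalues of $H_{\Lambda_L}$ so that $\dots<\lambda_{-1}<\lambda_0\le E_c<\lambda_1<\cdots$.

\begin{theorem}\label{thm:clock}
Suppose that $\eta_+$ and $\eta_-$ are not both in $\pi\Z$.
\begin{enumerate}
\item The derivative $N'(E_c)$ exists and is positive.
\item There are random variables $\phi_L\in[0,1)$ such that, almost surely, for every $j\in\Z$,
\[
L\bigl(N(\lambda_j)-N(E_c)\bigr)=j-\phi_L+o(1),\qquad
N'(E_c)L(\lambda_j-E_c)=j-\phi_L+o(1).
\]
In particular, $N'(E_c)L(\lambda_{j+1}-\lambda_j)\to1$ almost surely.
\item The process $\xi_L$ converges to the uniform clock process if and only if $s_-\eta_+-s_+\eta_-\notin\pi\Q$.
\end{enumerate}
\end{theorem}

The condition in (3) implies the standing hypothesis, so this theorem contains Theorem \ref{thm:main}(1).

\subsection{Pr\"ufer phases and eigenvalue counting}\label{sec:prufer}

We identify $\theta\in\R/\Z$ with the line through $e_\theta=(\cos\pi\theta,\sin\pi\theta)^{\mathsf T}$. The action of the matrix \eqref{eq:T} on lines lifts to the increasing diffeomorphism $f^E$ of $\R$ determined by $f^E(\theta+1)=f^E(\theta)+1$ and
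\[
\cot\pi f^E(\theta)=v-E-t^2\tan\pi\theta,\qquad 0<f^E(\theta)<1\qquad(|\theta|<\tfrac12).
\]
It is smooth in $(E,\theta)$, and $\partial_Ef^E(\theta)\ge0$, with equality only for $\theta\in\frac12+\Z$. For a string $J$, let $f_J^E$ be the composition of these maps over its sites, the leftmost site acting first. We will often use that
\begin{equation}\label{eq:floor}
\fl{g(\alpha)-g(\beta)}=\fl{\alpha-\beta}
\end{equation}
for every increasing homeomorphism $g$ of $\R$ that commutes with integer translations.

Sturm's oscillation theorem takes the form
\begin{equation}\label{eq:sturm}
\cN_J(E)=\fl{f_J^E(0)+\tfrac12}.
\end{equation}
Indeed, the Dirichlet conditions at the left and right ends correspond to the phases $0$ and $\frac12$ modulo $1$. The function $E\mapsto f_J^E(0)$ is continuous and nondecreasing, and tends to $0$ as $E\to-\infty$. It lies in $\frac12+\Z$ exactly at the eigenvalues, which are simple and finite in number.

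Finally, for a bulk energy $E_0$, fixed $y\in\R$ and large $L$, put
\[
E_L(y)=\max\{E:N(E)=N(E_0)+y/L\}.
\]
Then $E_L(y)\to E_0$ by \eqref{eq:bulk}, and
\begin{equation}\label{eq:unfold}
\xi_L\bigl((y,y']\bigr)=\cN_{\Lambda_L}(E_L(y'))-\cN_{\Lambda_L}(E_L(y)).
\end{equation}

\subsection{The relative phase and the derivative of the IDS}

Let $g_M$ be a lift of the action of $M$ on lines, and define the modified phases
\[
\theta_k(E)=g_M\bigl(f^E_{[0,x_k)}(0)\bigr).
\]
By \eqref{eq:sturm} and bounded convergence, $\E\theta_n(E)/n\to\bar LN(E)$. At $E=E_c$ the polymer $\pm$ translates the modified phase by a constant $a_\pm\equiv\eta_\pm/\pi\pmod 1$. At $E=E_c+\epsilon$, Taylor's formula gives
\begin{equation}\label{eq:expand}
\theta_k=\theta_{k-1}+a_{\omega_k}+\epsilon\,G_{\omega_k}(\theta_{k-1})+O(\epsilon^2).
\end{equation}
Here $\pi G_\pm(\theta)=\det(Ae_\theta,\dot Ae_\theta)$, where $A$ is the rotation $MT^{E_c}_\pm M^{-1}$ and $\dot A$ is the derivative of $MT^{E}_\pm M^{-1}$ at $E_c$. This is a quadratic form in $e_\theta$, so
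\[
G_\pm(\theta)=d_\pm+\operatorname{Re}\bigl(c_\pm e^{2\pi i\theta}\bigr)
\]
for some constants $d_\pm,c_\pm$. By the chain rule $G_\pm\ge0$, and the contribution of the first site of the polymer vanishes at only one phase modulo $1$. Hence $d_\pm>0$.

By hypothesis, $q=\av{e^{2\pi ia_\pm}}\ne1$. The function
\[
h(\theta)=\operatorname{Re}\frac{\av{c_\pm}e^{2\pi i\theta}}{1-q}
\]
satisfies $h(\theta)-\av{h(\theta+a_\pm)}=\av{G_\pm(\theta)}-\av{d_\pm}$. Therefore
\[
\zeta_k=G_{\omega_k}(\theta_{k-1})-\av{d_\pm}+h(\theta_{k-1}+a_{\omega_k})-h(\theta_{k-1})
\]
are martingale differences, bounded uniformly in $\epsilon$. Since $h(\theta_{k-1}+a_{\omega_k})=h(\theta_k)+O(\epsilon)$, the terms with $h$ telescope when we sum \eqref{eq:expand}. Writing $S_n^\epsilon=\zeta_1+\dots+\zeta_n$, we get
\begin{equation}\label{eq:relative}
\theta_n(E_c+\epsilon)-\theta_n(E_c)=\epsilon n\av{d_\pm}+\epsilon S^\epsilon_n+O(|\epsilon|+n\epsilon^2),
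\end{equation}
with a deterministic error bound. Take expectations, divide by $n\bar L$, and let $n\to\infty$:
\[
N(E_c+\epsilon)-N(E_c)=\epsilon\av{d_\pm}/\bar L+O(\epsilon^2).
\]
This proves part (1) of Theorem \ref{thm:clock}. In particular, $E_c$ is a bulk energy.

\subsection{Almost sure location of the eigenvalues}

Write $\Lambda_L=u\,\omega_1\cdots\omega_\nu\,w$, where $w$ is a proper, possibly empty, initial segment of a polymer. Then $\nu\le L$, and $\nu/L\to1/\bar L$ almost surely. By \eqref{eq:floor} and \eqref{eq:sturm},
\[
\cN_{\Lambda_L}(E)=\fl{\Theta_L(E)},\qquad
\Theta_L(E)=\theta_\nu(E)-g_M\bigl((f_w^E)^{-1}(-\tfrac12)\bigr).
\]
The subtracted term is one of finitely many continuous functions of $E$. Let $\phi_L$ be the fractional part of $\Theta_L(E_c)$.

Fix $y\in\Q$. By part (1), $\epsilon:=E_L(y)-E_c=(y+o(1))\bar L/(\av{d_\pm}L)$. Azuma's inequality gives
\[
\Pp\Bigl(\max_{n\le L}|S_n^\epsilon|>L^{2/3}\Bigr)\le2Le^{-cL^{1/3}} .
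\]
By the Borel--Cantelli lemma and \eqref{eq:relative}, $\Theta_L(E_L(y))-\Theta_L(E_c)\to y$ almost surely. So, almost surely, for every rational $y$,
\[
\cN_{\Lambda_L}(E_L(y))-\cN_{\Lambda_L}(E_c)=\fl{\phi_L+y+o(1)}.
\]
Apply this to the finitely many $y\in k^{-1}\Z\cap[j-3,j+3]$. It shows that $\lambda_j$ exists for large $L$. The left side is at least $j$ exactly when $L(N(\lambda_j)-N(E_c))\le y$, so this last quantity is eventually within $2/k$ of $j-\phi_L$. Since $k$ is arbitrary, the first formula in part (2) follows. It implies $\lambda_j\to E_c$, and part (1) then gives the second formula.

\subsection{Distribution of the offset}

By part (2), $\xi_L(f)-\sum_jf(j-\phi_L)\to0$ almost surely for each $f\in C_c(\R)$. Hence $\xi_L$ converges to the uniform clock process if and only if $\phi_L$ becomes uniformly distributed modulo $1$. For a word $W$, let $a(W)$ be the sum of the $a_\pm$ over its polymers. Modulo $1$, $\phi_L$ is $a(\omega_1\cdots\omega_\nu)$ plus a constant that depends only on $u$ and $w$. Given $w$, the size of $\omega_1\cdots\omega_\nu$ is determined, and it tends to infinity with $L$. Put $\kappa=s_-a_+-s_+a_-$.

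Suppose that $\kappa\notin\Q$, and fix an integer $k\neq0$. Let
\[
b_n=\sum_{W\text{ of size }n}p(W)e^{2\pi ik\,a(W)},\qquad\text{so that}\qquad
\sum_{n\ge0}b_nz^n=\frac1{1-\av{e^{2\pi ika_\pm}z^{s_\pm}}}.
\]
The denominator can vanish in $|z|\le1$ only if $e^{2\pi ika_\pm}z^{s_\pm}=1$ for both signs. That would force $k\kappa\in\Z$. So the series has radius of convergence greater than $1$, and $b_n\to0$. Now split according to $w$. This writes $\E e^{2\pi ik\phi_L}$ as a sum of boundedly many $b_n$, with $n\to\infty$ and with coefficients of modulus at most $1$. Thus $\E e^{2\pi ik\phi_L}\to0$, and $\phi_L$ is asymptotically uniform.

Suppose instead that $\kappa\in\Q$. A word of size $n$ containing $m$ copies of the polymer $-$ has $a(W)=(na_+-m\kappa)/s_+$. So $\phi_L$ takes a bounded number of values, and it cannot become uniform. This completes the proof of Theorem \ref{thm:clock}. \qed

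\section{Localization: the Poisson process at a regular energy}\label{sec:poisson}

In this section $E_0$ is regular. By the standard criterion for convergence of point processes, part (2) of Theorem \ref{thm:main} is equivalent to the following statement.

\begin{theorem}\label{thm:poisson}
Let $E_0$ be a regular bulk energy, and let $y_0<\dots<y_r$. The counts $\xi_L((y_{i-1},y_i])$, $1\le i\le r$, converge jointly in distribution to independent Poisson variables with means $y_i-y_{i-1}$.
\end{theorem}

For energies $E\le E'$ we write
\[
X(J)=\cN_J(E')-\cN_J(E),\qquad X_n=X([x_0,x_n)).
\]
Thus $X_n$ counts the eigenvalues in $(E,E']$ of $n$ whole polymers. A \emph{sample of size $n$} is the random string obtained by cutting $u\,\omega_1\omega_2\cdots$ either after $n$ sites or after $\omega_n$, where $u$ is any fixed final segment of a polymer.

Until Section \ref{sec:completion}, limits are taken along arbitrary sequences in which $E,E'\to E_0$ and the sizes tend to infinity. \emph{No relation between these rates is assumed.} We write $Y\approx Y'$ if $Y-Y'\to0$ in probability.

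\subsection{Plan of the proof}

\begin{enumerate}
\item Loss of memory: modulo $1$, a phase that has crossed a long sample, in either direction, is essentially determined by the last few polymers it met.
\item Boundary conditions: consequently, the phase difference accumulated between $E$ and $E'$ is close to $X(J)$, wherever the phases start.
\item Decomposition: phase differences add when samples are concatenated, so the counts add too.
\item Wegner and Minami estimates: additivity determines $\E X_n$, and restarting the phases after one turn bounds $\E(X_n-1)^+$.
\item The law of rare events, applied as in \cite{Mi}, finishes the proof.
\end{enumerate}

\subsection{Random matrix products and loss of memory}

We use the following classical results of Furstenberg \cite{Fu} and Le Page \cite{LP}; see \cite[Part A, Theorem II.4.1 and Proposition V.2.3]{BL}.

\begin{theorem}\label{thm:FLP}
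Let $A_\pm\in SL(2,\R)$ generate an unbounded, strongly irreducible group. Let $g_m$ be the action on $\R/\Z$ of a product of $m$ independent matrices, each equal to $A_\pm$ with probability $p_\pm$. There is an atomless probability measure $\mu$ on $\R/\Z$ with $\E(g_1)_*\mu=\mu$, and there are $C,c>0$ such that
\[
\E\|g_m(\theta)-g_m(\theta')\|\le Ce^{-cm}\qquad\text{for all }\theta,\theta'\text{ and }m.
\]
\end{theorem}

Averaging over $\theta'$ with respect to $\mu$ shows that the law of $g_m(0)$ converges to $\mu$. The theorem applies both to $T_\pm^{E_0}$ and to their inverses, which generate the same group.

\begin{lemma}\label{lem:memory}
Let $J$ be a sample, and let $\alpha,\alpha'$ be nonrandom phases, which may vary along the sequence. Then $\|f_J^{E'}(\alpha')-f_J^E(\alpha)\|\approx0$, and every limit law of $f^E_J(\alpha)$ modulo $1$ is atomless. The same holds for the inverse maps $(f_J^E)^{-1}$ and $(f_J^{E'})^{-1}$.
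\end{lemma}

\begin{proof}
Fix $m$ and write $J=uVWw$. Here $W$ consists of the last $m$ complete polymers, $V$ of the earlier ones, and $w$ is the unfinished polymer, if there is one. A given triple $(V,W,w)$ has probability at most $p(V)p(W)$, and $w$ ranges over a finite set. The pair $(W,w)$ determines the size of $V$, which therefore takes at most $Cm$ values. Since the words of one size have total weight at most $1$, we obtain
\begin{equation}\label{eq:weights}
\sum_{\text{possible }V}p(V)\le Cm,\qquad \Pp(W,w)\le p(W).
\end{equation}

Put $\Phi=f^{E_0}_{Ww}(0)$ and $\gamma_V=f^E_{uV}(\alpha)$. As $m$ is fixed, $f^E_{Ww}-f^{E_0}_{Ww}\to0$ uniformly. The maps $f_w^{E_0}$ are Lipschitz. Hence Theorem \ref{thm:FLP} gives
\begin{align*}
\E\|f_J^E(\alpha)-\Phi\|
&\le C\sum_{\text{possible }V}p(V)\sum_Wp(W)\,\|f_W^{E_0}(\gamma_V)-f_W^{E_0}(0)\|+o(1)\\
&\le Cme^{-cm}+o(1).
\end{align*}
The same bound holds for $f_J^{E'}(\alpha')$, with the same $\Phi$. Letting $m\to\infty$ proves the first assertion.

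Next let $\varphi\ge0$ be a $1$-Lipschitz function on $\R/\Z$. By the last bound and \eqref{eq:weights},
\[
\limsup\E\varphi(f_J^E(\alpha))\le Cme^{-cm}+\sum_w\sum_Wp(W)\,\varphi\bigl(f_w^{E_0}(f_W^{E_0}(0))\bigr).
\]
As $m\to\infty$, the right side tends to $\sum_w\int\varphi\circ f_w^{E_0}\,d\mu$. So every limit law is dominated by the atomless measure $\sum_w(f_w^{E_0})_*\mu$.

For the inverse maps, read the sample from right to left. Write $J=uWVw$ with $W$ the first $m$ polymers, and take $\Phi=(f_{uW}^{E_0})^{-1}(0)$. Both bounds in \eqref{eq:weights} still hold, and the same argument applies with Theorem \ref{thm:FLP} for the inverse matrices.
\end{proof}

\subsection{Independence of the boundary conditions}

All the remaining estimates come from the next proposition.

\begin{proposition}\label{prop:key}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $J$ is a sample of size at least $1/\delta$, if $E\le E'$ are within $\delta$ of $E_0$, and if $|\alpha'-\alpha|\le\delta$, then
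\[
\E\,\bigl|f_J^{E'}(\alpha')-f_J^E(\alpha)-X(J)\bigr|\le\varepsilon .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:floor} and \eqref{eq:sturm}, the random variable is bounded by $3+|\alpha'-\alpha|$. So it suffices to show that it tends to $0$ in probability along every sequence with $\delta\to0$.

Suppose that $\|Y'-Y\|\approx0$ and that all limit laws of $Y$ modulo $1$ are atomless. Then $\|Y'-Y\|<\|Y\|$ with probability tending to $1$. On this event $\fl{Y'}-\fl Y$ is the integer nearest to $Y'-Y$. Hence
\[
\fl{Y'}-\fl Y\approx Y'-Y .
\]
Lemma \ref{lem:memory} allows us to use this at each end of $J$. Let $\beta=(f_J^E)^{-1}(-\frac12)$ and $\beta'=(f_J^{E'})^{-1}(-\frac12)$. Then
\begin{align*}
f_J^{E'}(\alpha')-f_J^E(\alpha)
&\approx\fl{f_J^{E'}(\alpha')+\tfrac12}-\fl{f_J^E(\alpha)+\tfrac12}\\
&=\fl{\alpha'-\beta'}-\fl{\alpha-\beta}\\
&\approx\beta-\beta',
\end{align*}
where the equality is \eqref{eq:floor}. The last expression does not involve $\alpha$ or $\alpha'$. For $\alpha=\alpha'=0$, the two middle expressions equal $X(J)$ by \eqref{eq:sturm}. Thus $\beta-\beta'\approx X(J)$, which completes the proof.
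\end{proof}

\subsection{Decomposition into independent blocks}

A \emph{cut point} is either a nonrandom site or a node $x_n$ with nonrandom index. Put
\[
D(x)=f^{E'}_{[0,x)}(0)-f^E_{[0,x)}(0).
\]

\begin{lemma}\label{lem:add}
Let $a,b$ be cut points such that $a\to\infty$ and $b-a\to\infty$ in probability. Then
\[
X([0,b))=X([0,a))+X([a,b))
\]
with probability tending to $1$. Whenever $a\le b$, the two sides differ by at most $2$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:key} gives $D(a)\approx X([0,a))$ and $D(b)\approx X([0,b))$. In particular, the phases
\[
\alpha=f^E_{[0,a)}(0),\qquad\alpha'=f^{E'}_{[0,a)}(0)-X([0,a))
\]
satisfy $\alpha'\approx\alpha$. Condition on the polymers that meet $[0,a)$. Then $\alpha$ and $\alpha'$ are fixed, and $[a,b)$ is a sample whose size tends to infinity in probability. Since Proposition \ref{prop:key} is uniform, it applies conditionally and gives
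\[
D(b)-X([0,a))=f^{E'}_{[a,b)}(\alpha')-f^E_{[a,b)}(\alpha)\approx X([a,b)).
\]
The first claim follows because the counts are integers. The second holds because cutting one bond is a perturbation of rank two.
\end{proof}

\subsection{Asymptotic Wegner and Minami estimates}

Put $\rho_n=n\bar L\,(N(E')-N(E))$. The law of $X_n$ does not depend on $u$, so in this subsection we take $u$ empty.

\begin{lemma}[Wegner estimate]\label{lem:wegner}
$\E X_n=\rho_n+o(1)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:add} holds along every sequence, so
\[
\Delta:=\sup_{m\ge n}|\E X_{2m}-2\E X_m|\to0 .
\]
Summing over the scales $m=n,2n,\dots,2^{k-1}n$ gives $|2^{-k}\E X_{2^kn}-\E X_n|\le\Delta$ for every $k$. Let $k\to\infty$ with $n,E,E'$ fixed. Then $2^{-k}\E X_{2^kn}\to\rho_n$, by the definition of $N$ and bounded convergence.
\end{proof}

\begin{lemma}[Minami estimate]\label{lem:minami}
If $\rho_n$ stays bounded, then $\E(X_n-1)^+\le2\rho_n^2+o(1)$.
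\end{lemma}

\begin{proof}
Write $D_k=D(x_k)$, so that $D_0=0$. Let $\tau$ be the first $k$ with $D_k\ge1$, and let $A=\{\tau\le n\}$. The maps $f^E_\pm(\theta)$ are monotone in both $E$ and $\theta$, and they commute with $\theta\mapsto\theta+1$. It follows that $D_k\ge1$ for all $k\ge\tau$. Since $D_{\tau-1}<1$, it also follows that
\begin{equation}\label{eq:overshoot}
0\le D_\tau-1\le\max_\pm\sup_\theta\bigl(f_\pm^{E'}(\theta)-f_\pm^E(\theta)\bigr)=o(1).
\end{equation}

By \eqref{eq:sturm}, $|X_n-D_n|<1$. So $X_n\ge1$ on $A$, and $X_n\le1$ off $A$. Thus $\Pp(A)\le\E X_n=\rho_n+o(1)$, and
\begin{align*}
\E(X_n-1)^+=\E[(X_n-1)\mathbf 1_A]
&\le\E[(X_{2n}-1)\mathbf 1_A]+o(1)\\
&=\E[(D_{2n}-1)\mathbf 1_A]+o(1),
\end{align*}
by Lemma \ref{lem:add} and Proposition \ref{prop:key}. We have doubled the box so that a long sample always remains after time $\tau$.

Condition on $\tau=k\le n$ and on $\omega_1,\dots,\omega_k$. Then $J=[x_k,x_{2n})$ is a sample of size at least $n$, and
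\[
D_{2n}-1=f_J^{E'}(\alpha+D_k-1)-f_J^E(\alpha),\qquad\alpha=f^E_{[0,x_k)}(0).
\]
By \eqref{eq:overshoot}, Proposition \ref{prop:key} and Lemma \ref{lem:wegner}, the conditional expectation of $D_{2n}-1$ is
\[
\E X_{2n-k}+o(1)\le2\rho_n+o(1),
\]
uniformly in the conditioning. Multiplying by $\Pp(A)$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}: the law of rare events}\label{sec:completion}

Let $X^i$ be the count $X$ for the energy window $(E_L(y_{i-1}),E_L(y_i)]$. These windows shrink to $E_0$ and have IDS mass $(y_i-y_{i-1})/L$. By \eqref{eq:unfold}, we must find the limit law of $(X^i(\Lambda_L))_{i\le r}$.

\medskip\noindent
\emph{Step 1: whole polymers.} Let $n=n(L)$ satisfy $n\bar L/L\to1$. Fix an integer $K$, and split $\omega_1\cdots\omega_n$ into $K$ consecutive blocks of $n/K+O(1)$ polymers. The blocks are independent. By Lemma \ref{lem:add}, the vector $(X_n^i)_i$ is the sum of their count vectors with probability tending to $1$.

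Let $(Z_1,\dots,Z_r)$ be the count vector of one block, and let $Z=\sum_iZ_i$. Apply Lemma \ref{lem:wegner} to each window and Lemma \ref{lem:minami} to their union:
\[
\E Z_i=\frac{y_i-y_{i-1}}K+o(1),\qquad
\E(Z-1)^+\le\frac{2(y_r-y_0)^2}{K^2}+o(1).
\]
For $z_1,\dots,z_r\in[0,1]$ we have the elementary inequality
\[
0\le\prod_iz_i^{Z_i}-1+\sum_i(1-z_i)Z_i\le(Z-1)^+ .
\]
Put $\lambda=\sum_i(1-z_i)(y_i-y_{i-1})$. Taking expectations and multiplying over the blocks, we get
\[
\E\prod_iz_i^{X_n^i}=\Bigl(1-\frac\lambda K+O(K^{-2})\Bigr)^K+o(1).
\]
Let $L\to\infty$ and then $K\to\infty$. The left side converges to $e^{-\lambda}$, which is the generating function of the required independent Poisson variables.

\medskip\noindent
\emph{Step 2: polymer boxes.} Fix one window $(E,E']$. Apply Proposition \ref{prop:key} to $[0,x_n)$ with both phases $0$, and to $[x_0,x_n)$ with the phases $f_u^E(0)$ and $f_u^{E'}(0)$. This gives $X([0,x_n))\approx D(x_n)\approx X_n$. So $X([0,x_n))=X_n$ with probability tending to $1$, and Step 1 proves the theorem for polymer boxes.

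\medskip\noindent
\emph{Step 3: site boxes.} Let $n=\fl{L/\bar L-L^{2/3}}$ and $n'=\fl{L/\bar L+L^{2/3}}$. By Chebyshev's inequality, $L-x_n$ and $x_{n'}-L$ tend to infinity in probability. For each window, Lemma \ref{lem:add} shows that
\[
X([0,x_n))\le X([0,L))\le X([0,x_{n'}))=X([0,x_n))+X([x_n,x_{n'}))
\]
with probability tending to $1$. By Lemma \ref{lem:wegner}, the last term has mean $O(L^{-1/3})+o(1)$. So $X([0,L))=X([0,x_n))$ with probability tending to $1$, and Steps 1 and 2 complete the proof. \qed

\begin{remark}
In the Anderson--Bernoulli model ($L_\pm=1$, $t\equiv1$, and two distinct values of $v$) every energy is regular. Indeed, $T_+^E(T_-^E)^{-1}$ is a nontrivial shear, the horizontal axis is its only line with a finite orbit, and $T_+^E$ moves that line. So Theorem \ref{thm:poisson} also gives the Poisson limit for this model at every bulk energy, as in \cite[Corollary 1.7]{HN} and the Bernoulli case of \cite[Theorem 1.1]{Han}.
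\end{remark}

\appendix

\section{Two examples concerning the hypotheses}

\begin{example}[The arithmetic condition depends on the box]\label{ex:clock}
Let the polymer $+$ be the single site $(t,v)=(1,\frac12)$. Let the polymer $-$ consist of the sites $(2,2)$ and $(2,\frac12)$, in this order. Then
\[
T_+^0=\begin{pmatrix}\frac12&-1\\1&0\end{pmatrix},\qquad
T_-^0=\begin{pmatrix}\frac14&-2\\ \frac12&0\end{pmatrix}\begin{pmatrix}1&-2\\ \frac12&0\end{pmatrix}
=\begin{pmatrix}-\frac34&-\frac12\\ \frac12&-1\end{pmatrix}=(T_+^0)^2 .
\]
So $E_c=0$ is critical, with $\eta_-=2\eta_+$ and $2\cos\eta_+=\frac12$. Since $\frac12$ is not an algebraic integer, $\eta_+-\eta_-=-\eta_+\notin\pi\Q$. Also $0<N(0)<1$, by Theorem \ref{thm:clock}(1). Thus the hypotheses of \cite[Theorem 2.1]{HN} hold. However, $L_-\eta_+-L_+\eta_-=0$. By Theorem \ref{thm:clock}(3), $\xi_L$ converges to the uniform clock process for polymer boxes, but not for site boxes.
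\end{example}

\begin{example}[An energy that is neither critical nor regular]\label{ex:chiral}
Let the polymers be the single sites $(t_\pm,0)$, with $t_+>t_->0$. Then $\Sigma=[-2t_+,2t_+]$, so $E_0=0$ is a bulk energy. The matrices $T_\pm^0$ do not commute, and both interchange the two coordinate axes. Hence $0$ is neither critical nor regular. Conjugation by $(-1)^n$ turns $H_{\Lambda_L}$ into $-H_{\Lambda_L}$, so $N(-E)=1-N(E)$ and every realization of $\xi_L$ is symmetric about the origin. No limit of $\xi_L$ can be the Poisson process with Lebesgue intensity.
\end{example}

\end{document}
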